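# Yuster's conjecture on factors of independent transversals holds for all large $r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(r)$ be the least integer such that, for all $n\ge f(r)$, every $r$-partite graph with parts of size $n$ and a matching between each pair of parts can be partitioned into independent transversals. We prove that $f(r)=2\lceil r/2\rceil$ for all sufficiently large $r$, as conjectured by Yuster. We also show that, for large $n\ge r$, Catlin's graph is the only obstruction. The best previous bound was $f(r)\le r+O(r^{20/21})$.

## 1. Introduction

An *$[r,n,1]$-graph* has $r$ independent parts of size $n$, with a matching between each pair of parts. A *factor* is a partition of its vertices into $n$ independent sets, each meeting every part exactly once. The number $f(r)$ defined above is also the correspondence packing number $\chi_c^\star(K_r)$; see [2].

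The union of $r-1$ disjoint copies of $K_r$ shows that $f(r)\ge r$. *Catlin's graph* [3] is the $[n,n,1]$-graph consisting of $n-2$ copies of $K_n$ and one copy of $K_{n,n}$ minus a perfect matching. In a factor, each transversal would contain exactly two vertices of the last component, both on the same side. So there is no factor when $n$ is odd, and hence $f(r)\ge 2\lceil r/2\rceil$. Yuster [11] conjectured that equality holds.

**Previous results.** MacKeigan [8] observed that $f(r)\le 2r-2$, and Yuster [11] proved $f(r)\le1.78r$ for large $r$. Zhang [12] proved $f(r)\le r+O(r^{20/21})$. That paper also mentions, without giving it, an argument for $r+o(\log^2r)$. Zhang [13] subsequently obtained the asymptotic bound for a much wider class of graphs. Yuster's conjecture follows from the modified Fischer conjecture of Kühn and Osthus [7]. Keevash and Mycroft [6] proved the latter when the part size is sufficiently large in terms of the number of parts, which does not cover the present range.

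**Theorem 1.** There is $n_0$ such that the following holds for $n\ge n_0$ and $r\le n$. Every $[r,n,1]$-graph has a factor, unless $r=n$ is odd and the graph is Catlin's graph. Consequently,
$$f(r)=\chi_c^\star(K_r)=2\lceil r/2\rceil\qquad\text{for all }r\ge n_0.$$

We do not estimate $n_0$, and the theorem does not address smaller values.

**Outline and credit.** Section 3 treats graphs in which many vertices have sparse neighbourhoods. In the remaining case, almost all vertices lie in near-cliques. We then colour an exceptional set equitably (Section 6), and extend this colouring (Section 5) by a completion theorem for Latin squares with conflicts (Section 4).

The sparse–dense decomposition and the use of repeated colours follow Molloy and Reed [9]. Augmenting paths of length five were used for this problem in [12]. Section 4 combines switches in a Latin square with many $2\times2$ subsquares, as in [1], with the template and signed-decomposition approach of Keevash [5]. Lemma 6 uses the cup-emptying argument of Dietz and Sleator [4], and Section 6 uses the absorbing method [10]. Beyond textbook results, the proof is self-contained.

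## 2. Preliminaries

Throughout, $n$ is large and $L=\log n$. A *parameter* is a number $L^{-A}$ with $A>0$ constant. We write $a\ll b$ if the exponent of $a$ is sufficiently large in terms of that of $b$. Hierarchies are chosen from right to left. "W.h.p." means with probability $1-n^{-\omega(1)}$. We write $N[v]=N(v)\cup\{v\}$, and $f(A)=\sum_{u\in A}f(u)$ for a function $f$ on vertices.

We use Azuma's and Hoeffding's inequalities and the following tail bound. Let $Y=\sum Y_s$ with $0\le Y_s\le b$, and assume one of the following:

- The $Y_s$ are adapted, and their conditional expectations always sum to at most $\lambda$.
- $Y_s=y_s\mathbf 1[s\in P]$, where $\Pr(Q\subseteq P)\le\prod_{s\in Q}q_s$ for all $Q$, and $\sum y_sq_s\le\lambda$.

Then $\mathbb E e^{Y/b}\le e^{(e-1)\lambda/b}$, so
$$\Pr(Y>2\lambda+bz)\le e^{-z}.\tag{T}$$

A vertex is *$\delta$-sparse* if its neighbourhood spans at most $(1-\delta)n^2/2$ edges. An $[n,n,1]$-graph is *full* if all its matchings are perfect. We call its parts *rows*. By adding parts and edges, Theorem 1 reduces to the following statement.

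> Every full graph $G$ has a factor, unless $n$ is odd and $G$ is Catlin's graph. In that case $G-uv$ has a factor for every edge $uv$.

In a full graph, let $\operatorname{sp}(v)n^2$ be the number of ordered pairs of distinct nonadjacent neighbours of $v$. Then $v$ is $\operatorname{sp}(v)$-sparse. Put $d(u,v)=|N[u]\setminus N[v]|/n$. This is a pseudometric, it equals $1$ on distinct vertices of a row, and $\sum_{u\in N[v]}d(u,v)=\operatorname{sp}(v)n$.

**Lemma 2.** Let $G$ be full and $\varepsilon\ll1$. There are disjoint nonempty sets $C_1,\dots,C_m$, called *cores*, each meeting every row at most once, such that:

- each $v\in C_j$ has at most $\varepsilon n$ neighbours outside $C_j$, and $\operatorname{sp}(v)\le3\varepsilon$;
- each vertex outside the cores has $\operatorname{sp}(v)\ge\varepsilon^2/9$.

*Proof.* Put $\beta=\varepsilon/3$, and call $v$ low if $\operatorname{sp}(v)<\beta^2$. If $v$ is low, fewer than $\beta n$ vertices of $N[v]$ are at distance more than $\beta$ from $v$. Take a maximal set of low vertices $v_j$ with pairwise distances greater than $2\beta$.

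No vertex is within $\beta$ of two of them. Hence their closed neighbourhoods pairwise share fewer than $2\beta n$ vertices, and their pairwise distances exceed $1-2\beta$. Let $C_j$ be the closed ball of radius $2\beta$ about $v_j$. These balls are disjoint, contain all low vertices, and meet each row at most once. For $v\in C_j$ we have $|N[v]\setminus C_j|\le 2\beta n+\beta n$ and $\operatorname{sp}(v)\le\varepsilon+4\beta$. ∎

In particular $(1-\varepsilon)n\le|C_j|\le n$ and $m\le(1+2\varepsilon)n$. Put $a(u,j)=|N(u)\cap C_j|/n$. Then
$$\sum_j a(u,j)\le1,\qquad \sum_{u\text{ in one row}}a(u,j)\le1,\qquad \sum_{u\notin C_j}a(u,j)\le\varepsilon n.\tag{1}$$
Say that $u$ is *attached* to $j$ if $a(u,j)>3/4$. A vertex is attached to at most one index, and a row has at most one vertex attached to a given index. Vertices of $C_j$ are attached to $j$.

Given a parameter $\tau$, let $f_j(u)=a(u,j)$ if $a(u,j)<\tau$, and $f_j(u)=0$ otherwise. The total weight of $f_j$ is at most $\varepsilon n$.

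## 3. Graphs with many sparse vertices

**Proposition 3.** Let $\kappa\ll\gamma\ll1$, $1/\kappa\le k\le n$ and $\ell=2n/k$. Let $H$ have independent parts $V_1,\dots,V_k$ of size $n$, with union $V$. Assume that $\Delta(H)\le(1+\kappa)n$ and that each vertex has at most $\ell$ neighbours in each part. Call $f:V\to[0,1]$ a *test* if $f(V_t)\le\ell$ for all $t$. Suppose that either

(i) every vertex is $\gamma$-sparse, and $\mathcal L$ is a given family of at most $2n$ tests; or

(ii) $H$ is full, and every part contains at least $\gamma n$ vertices that are $\gamma$-sparse.

Then $H$ has a factor. In case (i), it can be chosen so that $f(I)\le L^3(f(V)/n+\max f)+\gamma$ for each of its transversals $I$ and each $f\in\mathcal L$.

Choose $\kappa\ll\zeta\ll\xi\ll\varepsilon\ll\tau\ll\gamma$. Call the $\tau^2$-sparse vertices *flexible*, and let $X_t$ be the set of those in $V_t$. Thus $|X_t|\ge\gamma n$.

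In case (ii), take the cores from Lemma 2 and let $\mathcal L=\{f_j\}$. Core vertices are not flexible. Call $w$ *$j$-heavy* if $\tau\le a(w,j)\le3/4$. Such a vertex has $\operatorname{sp}(w)\ge\tau/5$, so it is flexible. Two vertices are *partners* if both are $j$-heavy for some $j$. By (1), there are at most $2\varepsilon n^2/\tau$ heavy vertices. Each has at most $\varepsilon n/\tau^2$ partners, and at most $\tau^{-2}$ in any row. In case (i), statements about cores and heavy vertices are to be ignored.

Let $\mathcal F$ consist of $\mathcal L$ and the following polynomially many tests:

- the indicators of the sets $N(v)$, $N(v)\setminus N[u]$, $C_j$ and $C_j\setminus N[u]$;
- for each $v$, the function $u\mapsto\mathbf 1[u\in N(v)]\,|N(v)\setminus N[u]|/(2n)$;
- for each $w$, the indicator of its partners times $\tau^2$;
- the indicator of the heavy vertices times $1/n$.

Order the parts at random. By Hoeffding's inequality, we may assume that $f(V_{\le t})=(t/k)f(V)\pm\zeta n$ for all $t$ and all $f\in\mathcal F$.

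### 3.1 One colour class

We choose $n$ colour classes in turn. After $c$ colours, let $U$ be the uncoloured set and put $\nu=n-(1-\xi)c\ge\xi n$. We will maintain, for all $t$ and $f\in\mathcal F$,
$$|U\cap V_t|=(1\pm\zeta)\nu,\quad |U\cap X_t|\ge(\gamma-\zeta)\nu,\quad f(U\cap V_{\le t})=\nu\Big(\frac tk\,\frac{f(V)}n\pm2\zeta\Big).\tag{2}$$

Assume (2), and put $x=(1-\xi)/\nu$. Let $N^-(w)$ be the set of neighbours of $w$ in earlier parts. Set $q_w=0$ for $w\notin U$. For $w\in U$, define recursively
$$p_w=\prod_{u\in N^-(w)}(1-q_u),\qquad q_w=x/p_w.$$

Let $h(y)=1/(1+\xi/2-y)$. We claim that $q_w\le h(t/k)/\nu$ for $w\in V_t$. By (2) and summation by parts,
$$\sum_{s\le t}f(U\cap V_s)\frac{h(s/k)}\nu\le\frac{f(V)}n\log\frac{h(t/k)}{h(0)}+O(\zeta/\xi).$$
Taking $f=\mathbf 1_{N(w)}$ and using induction gives $p_w\ge(1-O(\zeta/\xi))h(0)/h(t/k)$, which proves the claim. Hence
$$p_w\ge\xi/3,\qquad q_w\le q^*:=\frac2{\xi^2n},\qquad \sum_w f(w)q_w\le \frac{Lf(V)}n+\xi\quad(f\in\mathcal F).\tag{3}$$

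We now pick sets $P_t\subseteq V_t$ in order, and let $P$ be their union. A vertex $w$ is *alive* if $P\cap N^-(w)=\emptyset$. Let $A_t$ be the set of alive vertices of $V_t$.

- If $q(A_t)\le1$, pick at most one vertex of $A_t$, choosing $w$ with probability $q_w$. Pick each $w\in V_t\setminus A_t$ independently with probability $q_w$.
- Otherwise, pick every $w\in V_t$ independently with probability $q_w$.

Let $I$ be the set of picked alive vertices. It is independent.

We compare this process with the *independent model*, in which every $w$ is picked independently with probability $q_w$. Write $\widetilde{\mathbb E}$ for expectation in that model. An event is *very likely* if it fails with probability at most $\exp(-\xi^{-2})$.

Put $\Lambda=\xi^{-3}$. A set is *tame* if it has at most $\Lambda$ vertices in each part and weight at most $\Lambda$ under each $f\in\mathcal F$. By (T), $P$ is untame with probability at most $e^{-\Lambda/2}$. This remains true if we switch to independent picks at any fixed step.

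Call $\varphi:2^V\to\{0,1\}$ *local* if, for each $t$ and each tame $Q\subseteq V\setminus V_t$, the value $\varphi(Q\cup P_t)$ depends only on $P_t\cap F$, for some set $F=F(\varphi,t,Q)$ of size at most $2\ell\Lambda$. A family of at most $2n$ local functions is *diffuse* if, for each $t$ and $Q$, every vertex lies in at most $2\ell\Lambda$ of these sets. The following families are diffuse:

- the indicators of "$v$ is alive", for $v$ in one part;
- the indicators of "$I\cap N(v)=\emptyset$", for $v$ in one part;
- the indicators of "$I\cap C_j=\emptyset$", for $j\le m$.

For the first two, take $F=V_t\cap\big(N(v)\cup N(Q\cap N(v))\big)$. For the third, replace $N(v)$ by $C_j$.

**Lemma 4.** (a) If $\varphi$ is local, then $\mathbb E\varphi=\widetilde{\mathbb E}\varphi\pm\zeta^3$. Moreover, suppose that an event $\mathcal A$ is determined by $P_{\le t}$, and that very likely $\Pr(\mathcal A\mid P_{<t})\ge\gamma/2$. Then $\mathbb E[\varphi\mathbf 1_{\mathcal A}]\ge(\gamma/2)\widetilde{\mathbb E}\varphi-\zeta^3$.

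(b) If $\Phi$ is a linear combination of a diffuse family with coefficients in $[0,1]$, then very likely $\Phi=\widetilde{\mathbb E}\Phi\pm\zeta^2n$.

*Proof.* Complete $P_{\le t}$ by independent picks. Let $g_t$ be the resulting conditional expectation of $\varphi$, and let $\pi_t$ be the conditional probability that the completed set is untame. Then $\mathbb E\pi_t\le e^{-\Lambda/2}$.

Given $P_{<t}$, the true and the independent laws of $P_t$ have the same marginals, and both pick any two given vertices with probability at most $(q^*)^2$. Their restrictions to a set $F$ therefore have total variation distance $O((|F|q^*)^2)$. Since $\ell\Lambda q^*=4\xi^{-5}/k$, conditioning on the picks outside $V_t$ gives
$$\big|\mathbb E[g_t\mid P_{<t}]-g_{t-1}\big|=O(\xi^{-10}k^{-2}+\pi_{t-1}),\qquad \mathbb E|g_t-g_{t-1}|=O(\xi^{-5}/k).$$
Summing the first bound proves the first assertion of (a). For the second, these bounds let us replace $\varphi=g_k$ by $g_t$, and then by $g_{t-1}$, in $\mathbb E[\varphi\mathbf 1_{\mathcal A}]$. The total error is $O(\xi^{-10}/k)$. Now condition on $P_{<t}$.

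For (b), the corresponding conditional expectation of $\Phi$ changes at step $t$ by at most $2\ell\Lambda(|P_t|+\Lambda)+2n\pi_{t-1}$. Replace this increment by zero if $\pi_{t-1}>n^{-10}$ or $|P_t|>\Lambda$. The latter event has conditional probability at most $e^{-\Lambda/2}$, so with probability at least $1-n^{12}e^{-\Lambda/2}$ nothing is replaced. The new increments are $O(\ell\Lambda^2)$, and their total drift is $O(n\xi^{-10}/k)$. Azuma's inequality bounds the remaining failure probability by $2\exp(-\Omega(\zeta^4\xi^{12}k))$. ∎

In the independent model, each $w\in U$ lies in $I$ with probability $x$. Lemma 4(b) shows that, for each $t$, very likely
$$q(A_t)=1-\xi\pm2\zeta,\qquad\text{and very likely}\qquad q(A_t\cap X_t)\ge\gamma/2.\tag{4}$$
If $P$ is untame or some $q(A_t)$ exceeds $1$, use the empty colour class. Otherwise use $I$, which then meets each part at most once. By Lemma 4(a), each $w\in U$ is coloured with probability $(1\pm\zeta^2)x$.

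We need two estimates in the independent model. First, if $v$ is $\delta$-sparse and $\delta\ge\xi$, then
$$\widetilde\Pr(I\cap N(v)=\emptyset)\ge\delta/4000.\tag{5}$$
Indeed, this probability is at least $1-x|U\cap N(v)|+\widetilde\Pr(|I\cap N(v)|\ge2)$, and $x|U\cap N(v)|\le\min\{1,\deg(v)/n+2\zeta\}$. So we may assume that $\deg(v)>(1-\delta/4)n$. Then $N(v)$ contains at least $\delta n^2/3$ ordered nonadjacent pairs.

Let $V'$ be the union of the first $\lfloor k/20\rfloor$ parts. Apply (2) to the sets $N(v)\setminus N[u]$, and then to the second type of test. It follows that $N(v)\cap U\cap V'$ contains at least $\delta\nu^2/2500$ unordered nonadjacent pairs $\{u,u'\}$. Every neighbourhood has $q$-weight at most $0.06$ in $V'$. Thus, with probability at least $0.8x^2$, the picks in $V'\cap(N(v)\cup N(u)\cup N(u'))$ are exactly $u$ and $u'$, and then both lie in $I$. These events are disjoint, which proves (5).

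Second, a core vertex has at most $\varepsilon n$ non-neighbours in its core. By Bonferroni's inequality and (3),
$$\widetilde\Pr(I\cap C_j=\emptyset)\le1-x|U\cap C_j|+\sum_{\substack{\{u,u'\}\subseteq C_j\\ uu'\notin E(H)}}q_uq_{u'}\le3L^2\varepsilon.\tag{6}$$

### 3.2 An almost complete colouring

Each quantity in (2), divided by $\nu$, has increments $O(\Lambda/(\xi n))$ and drift $O(\zeta^2/(\xi n))$ per colour, because $\nu$ is multiplied by $1-x$. By Azuma's inequality, w.h.p. (2) holds throughout.

Call a colour *available* at $v$ if no neighbour of $v$ has it. Put $\theta_0=\varepsilon^{1/2}$. W.h.p. the resulting partial colouring $\phi$ has the following properties.

- **(A1)** The uncoloured set has at most $3\xi n$ vertices in each part and weight at most $3\xi n$ under each $f\in\mathcal F$. Each colour is missing from at most $3\xi k$ parts.
- **(A2)** Each colour class has weight at most $2Lf(V)/n+2\xi+L^2\max f$ under each $f\in\mathcal F$.
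- **(A3)** If $v\in V_t$ is $\delta$-sparse and $\delta\ge\xi$, at least $\gamma\delta n/L$ colours are available at $v$ and appear on $X_t$.
- **(A4)** If $S\subseteq X_t$ and $|S|\ge\xi n$, all but $\xi n$ colours are available at $\tau^2|S|/L$ or more vertices of $S$. For $S=X_t$ this holds for all colours.
- **(A5)** In case (ii), if $R\subseteq[n]$ and $|R|\ge\xi n$, all but $\xi n$ colours appear on $X_t$ for at least $\gamma|R|/4$ indices $t\in R$. This holds for all colours if $R$ is the set of rows meeting $C_j$, or meeting $C_j\setminus N(w)$ for a $j$-heavy $w$.
- **(A6)** Each colour misses at most $\theta_0n$ cores, and each core misses at most $\theta_0n$ colours.
- **(A7)** Let $D$ be the set of vertices that share a colour with a partner. Then $D$ has at most $\theta_0n$ vertices in each part and in each colour class, and $f(D)\le\theta_0n$ for all $f\in\mathcal F$.

Property (A1) follows from (2), (4) and Azuma's inequality over the parts. Property (A2) follows from (3) and (T). For (A3), apply Lemma 4(a) with $\mathcal A=\{I\cap X_t\ne\emptyset\}$, use (4) and (5), and apply Azuma's inequality over the colours. Property (A6) follows from (6), both parts of Lemma 4, and (T).

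For a fixed $S$ in (A4), each colour very likely succeeds given the earlier colours, by (5) and Lemma 4(b). The same holds for a fixed $R$ in (A5), up to a polynomial factor in the failure probability, by (4) and Azuma's inequality. So the probability that $\xi n$ colours fail is at most $2^ne^{-n/(2\xi)}$. This permits a union bound over all $S$ and $R$.

For (A7), the bound on colour classes follows from (A2) and the last test. Next fix one colour and a vertex $w\in U$. The event that $w$ is alive and has an earlier picked partner is local. By Lemma 4(a) and (3), its probability is $O(p_wL\varepsilon/\tau^2)$. Given $w\in I$, a later partner is picked with probability $O(L\varepsilon/\tau^2)$. Hence $w$ enters $D$ with probability $O(xL\varepsilon/\tau^2)$. Now apply (T) over the colours.

Fix a colouring $\phi$ with these properties.

### 3.3 Completing the colouring

We modify $\phi$, always keeping it proper and injective on each part. A vertex is *touched* if it is uncoloured in $\phi$ or has since been altered. Let $\mathcal I(\theta)$ be the following condition:

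- The touched set has at most $\theta n$ vertices in each part and weight at most $\theta n$ under each $f\in\mathcal F$.
- Each colour has been gained or lost by at most $\theta k$ vertices.
- For $f\in\mathcal L$, the vertices that have gained any given colour have weight at most $\theta+O(L^2\max f)$.

There are three stages. In case (i), only the third is needed.

**Stage 1.** Consider in turn the uncoloured vertices that are neither flexible nor in a core. They are $(\varepsilon^2/9)$-sparse. Give each a uniformly random colour from those supplied by (A3), excluding colours given in this stage to a neighbour or to a vertex of its part. By (A1), at least $\varepsilon^3n$ choices remain. Uncolour the flexible vertex of its part that had the chosen colour.

Summed over this stage, the conditional probability of uncolouring a given vertex is at most $3\xi/\varepsilon^3$. The expected number of vertices gaining a given colour is at most $3\xi n/\varepsilon^3$, and their expected weight under any $f\in\mathcal F$ is at most $3\xi/\varepsilon^3$. Finally, uncolour $D$. By (T) and (A7), we may assume $\mathcal I(2\theta_0)$.

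**Stages 2 and 3.** In Stage 2, the *units* are the cores, and $(\theta,\theta')=(2\theta_0,\varepsilon^{1/3})$. In Stage 3, the units are the sets $X_t$, and $(\theta,\theta')=(\varepsilon^{1/3},\varepsilon^{1/4})$. Each stage starts with $\mathcal I(\theta)$, and we run it as long as $\mathcal I(\theta')$ holds.

At the start of a stage, call the uncoloured vertices of each unit *roots*, and assign them distinct *root colours*. For $C_j$, use colours that appear on no vertex attached to $j$. There are enough, since at most $n$ vertices are attached to $j$. For $X_t$, use the colours missing from $V_t$. By (A1), (A6) and $\mathcal I(\theta)$, each colour is a root colour in $O(\theta k)$ units.

A vertex is *usable* if it is untouched and its colour occurs only once in its unit. In Stage 2, a vertex $u\in C_j$ *accepts* a colour if this colour appears on an untouched flexible vertex in the row of $u$, and on no neighbour of $u$ outside $C_j$. In Stage 3, a vertex accepts its currently available colours.

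To treat a root $v$ with root colour $c$, choose uniformly a pair of distinct usable vertices $u_1,u_2$ of its unit such that
$$v\text{ accepts }\phi(u_1),\qquad u_1\text{ accepts }\phi(u_2),\qquad u_2\text{ accepts }c.$$
Make these three assignments. In Stage 2, also uncolour the three flexible vertices that had these colours in the respective rows. The colouring remains proper and injective on parts.

*There are at least $\beta n^2$ choices, where $\beta=\tau^9$.* Let $S_1$ and $S_2$ be the sets of usable vertices satisfying the first and the third requirement, respectively.

In Stage 3, (A3), (A4) and $\mathcal I(\theta')$ give $|S_1|,|S_2|\ge\tau^3n$. Applying (A4) to $S_1$ gives at least $(|S_2|-\xi n)\tau^2|S_1|/L-O(\theta'n^2)\ge\beta n^2$ pairs.

In Stage 2, (A6) shows that all but $O(\theta'n)$ colours lie on usable vertices of $C_j$. Hence $|S_1|\ge\gamma n/2$. No vertex of colour $c$ is attached to $j$. At most one is $j$-heavy, since $D$ was uncoloured and no flexible vertex has yet gained a colour. By (A2) and $\mathcal I(\theta')$, the other vertices of colour $c$ have at most $L^3\tau n$ neighbours in $C_j$ in total. Thus (A5) gives $|S_2|\ge\gamma n/30$. Applying (A5) to the rows of $S_1$ gives at least $(|S_2|-\xi n)\gamma|S_1|/4-O(\theta'n^2)\ge\beta n^2$ pairs.

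*W.h.p. $\mathcal I(\theta')$ never fails.* Summed over the stage, the conditional probability that $u$ gains colour $c$ is at most
$$\pi(u,c)=\frac{\mathbf 1[u\text{ is a root}]+\mathbf 1[c\text{ is a root colour in the unit of }u]+\theta}{\beta n}.$$
Summing over $c$ shows that a given non-root is recoloured with total conditional probability $O(\theta/\beta)$. In Stage 2, summing over the core vertices of a row gives the same bound for uncolouring a given flexible vertex.

Next, $\sum_u\pi(u,c)=O(\theta k/\beta)$, and each colour is lost at most twice as often as it is gained. Finally, $\sum_uf(u)\pi(u,c)=O(\theta/\beta)$ for $f\in\mathcal L$. Here we use $f(V)\le\varepsilon n$ in Stage 2 and $f(X_t)\le\ell$ in Stage 3. Each step alters at most six vertices, so (T) proves the assertion.

After Stage 3 every vertex is coloured. The weight bound follows from (A2) and $\mathcal I(\varepsilon^{1/4})$. This proves Proposition 3. ∎

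## 4. Triangle decompositions with conflicts

Consider three sets $R,C,S$ of rows, columns and symbols. The triple $(x,y,z)$ has *cell* $(x,y)$ and *symbol* $z$. Suppose that some pairs of cells, in distinct rows and distinct columns, *conflict*. Two triples *clash* if they have the same symbol and conflicting cells.

**Proposition 5.** Let $\eta\ll1$. Let $T$ be a tripartite graph with parts $R,C,S$, each of size $(1\pm\eta)n$. Assume the following.

- Every vertex has equally many neighbours in the two other parts, and at most $\eta n$ non-neighbours in each of them.
- Some triangles of $T$ are forbidden, at most $\eta n$ through each edge.
- Every cell conflicts with at most $\eta n$ cells, and with at most one in each row.

Then $T$ has a decomposition into non-forbidden triangles, no two of which clash.

*Proof.* Put $\eta'=L^3\eta$.

**Step 1: a template.** Let $\Gamma$ be the dihedral group of order $n'$, where $n'$ is the least even integer at least $(1+\eta)n$. Pad $R,C,S$ to size $n'$, and identify each with $\Gamma$ by independent random bijections. Call the triples $(x,y,xy)$ *standard*. A triple is *bad* if it is forbidden or clashes with a standard triple. A standard triple is *defective* if it is bad or is not a triangle of $T$. We claim that w.h.p.:

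- **(B1)** Every edge of $T$ lies in at most $\eta'n$ bad triples.
- **(B2)** Every vertex of $T$ lies in at most $\eta'n$ defective triples.

A uniform perfect matching of $K_{n',n'}$ contains any $b$ given pairs with probability at most $(e/n')^b$, so (T) applies to it. The standard triples through a given vertex form such a matching.

For a cell, (B1) is immediate. For a column $j$ and a symbol $z$, weight each cell by its number of conflicts in column $j$. The weights are at most $\eta n$ and sum to at most $\eta nn'$. Apply (T) to the standard cells with symbol $z$. Rows are treated in the same way.

For (B2), the bound (T) handles all defects except clashes. For clashes, consider any graph on the $n'^2$ pairs with maximum degree at most $2n'$ and at most $\eta n'^3$ edges. W.h.p. its subgraph induced by a uniform perfect matching has maximum degree $O(L^2)$, by (T). By a first-moment bound, w.h.p. that subgraph has no $\lceil30\eta n'\rceil$ disjoint edges. It then has $O(L^2\eta n)$ non-isolated vertices.

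For a symbol, apply this to the conflict graph. For a row $i$, condition on the row labels $x_{i'}$, and view the column labelling as the random matching. For each conflict between $(i,j)$ and $(i',j')$, and each $y\in\Gamma$, join $(j,y)$ to $(j',x_{i'}^{-1}x_iy)$. There are at most $n'$ conflicts between a given row and a given column, so the degree bound holds. Columns are treated in the same way.

Fix labels satisfying (B1) and (B2). Let $\mathcal T$ be the set of non-defective standard triples. Let $T'$ be the graph of edges of $T$ not covered by $\mathcal T$. Its maximum degree is $O(\eta'n)$.

**Step 2: a signed decomposition.** Write $\equiv$ between integer combinations of triples and pairs that cover each pair equally often. We express $T'$ as a signed sum of triples on $V(T)$, with $O(\eta'n)$ terms at each vertex.

Orient all pairs by $R\to C\to S\to R$. Then $T'$ is a circulation. Cancel each edge between $S$ and $R$ by subtracting a triple, using the columns as evenly as possible. What remains is an integer circulation on the complete bipartite graph between $C$ and $R\cup S$. Decompose it into cycles, following the direction of the flow.

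Write each cycle $v_1\dots v_{2h}$ as the sum of the 4-cycles $v_iv_{i+1}v_{2h-i}v_{2h+1-i}$, for $1\le i<h$. A 4-cycle meeting all three parts is a signed sum of two triples. Any other 4-cycle is a signed sum of four triples through a vertex of the third part, and we choose these vertices evenly. This gives the required sum. Cancel equal triples of opposite signs.

**Step 3: removing the negative terms.** We repeatedly use the identity
$$\begin{aligned}&(x,y,z)+(x,y',z')+(x',y,z')+(x',y',z)\\&\qquad\equiv(x',y,z)+(x,y',z)+(x,y,z')+(x',y',z').\end{aligned}\tag{7}$$
Call $(x,y,z)$ *odd* if $z(xy)^{-1}$ is a reflection, and *even* otherwise. The entries of the triples from Step 2 are *constants*. We introduce independent *variables*, each uniform on a specified coset of the rotation subgroup.

For each positive term $t=(x,y,z)$, take new variables $x_t,y_t,z_t$. Choose their cosets so that $(x_t,y_t,z)$ and $(x,y_t,z_t)$ are odd. Use (7) with $(x',y',z')=(x_t,y_t,z_t)$ to replace $t$ by the other seven terms. Each pair of $t$ now lies in a positive triple whose third entry is a variable.

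For each negative term $(x,y,z)$ from Step 2, select three such triples $(x',y,z)$, $(x,y',z)$ and $(x,y,z')$, using none twice. This is possible because every pair has multiplicity $0$ or $1$ in $T'$. Replace these four terms by the other four in (7). The variables $x',y',z'$ come from three different positive terms, since equal triples were cancelled.

At this point the following hold.

- The triples with two constants are positive, and there is exactly one for each edge of $T'$.
- Each negative triple has at most one constant. If it is even, only its column can be constant.
- Two negative triples share at most one variable. If they share one and both have a constant, these constants lie in different coordinates.

Next we replace each negative triple $s=(x,y,z)$ by a *gadget*, consisting of positive triples and negative standard triples. Put $\bar x=zy^{-1}$ and $\bar y=x^{-1}z$.

If $s$ is odd, use (7) with $(x',y',z')=(\bar x,\bar y,xy)$. Reflections are involutions, so $\bar x\bar y=xy$, and all four triples on the right are standard.

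If $s$ is even, take a new variable $w$ in the coset not containing $z$, and use (7) with $(\bar x,\bar y,w)$. On the right, two triples are standard. The other two, $(x,y,w)$ and $(\bar x,\bar y,w)$, are odd, and we replace them as above.

We now have $T\equiv\mathcal T-\mathcal N+\mathcal P$, where $\mathcal N$ is a list of standard triples and $\mathcal P$ is the list of positive triples. It suffices to avoid the following events:

1. A member of $\mathcal N$ is defective.
2. Two members of $\mathcal N$ coincide.
3. A member of $\mathcal P$ is a bad triangle of $T$.
4. Two members of $\mathcal P$ clash.

Indeed, avoiding 1 and 2 makes $\mathcal T-\mathcal N+\mathcal P$ nonnegative, so it is a triangle decomposition of $T$. Avoiding 3 and 4 gives the other requirements.

**Step 4: the local lemma.** Every variable occurs in $O(1)$ triples, and every event depends on at most eight variables. We show that the events depending on any one variable have total probability $O(\eta')$. The Lovász local lemma then finishes the proof.

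Every entry in a gadget is a single letter or one of the words
$$zy^{-1},\quad x^{-1}z,\quad xy,\quad wy^{-1},\quad x^{-1}w,\quad wz^{-1}x,\quad yz^{-1}w,\quad z(xy)^{-1}z.$$
Each word is at most two-to-one in each of its variables when the others are fixed. For the last word, this uses the fact that it occurs only when $z(xy)^{-1}$ is a rotation.

The *support* of an entry, a cell or a triple is the set of variables occurring in it. Two symbols or two cells with different supports coincide with probability $O(1/n)$. Two cells with different supports conflict with probability $O(\eta)$. To see this, expose last a variable that occurs in only one of them.

*Events 1 and 3.* If a member of $\mathcal N$ involves only one variable, it contains the constant of its gadget and is an injective function of that variable. Otherwise it takes each value with probability $O(n^{-2})$. So (B2) bounds the probability of event 1 by $O(\eta')$.

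Every member of $\mathcal P$ has a coordinate that, given the other two, takes each value with probability $O(1/n)$. Indeed, the triples $(x,\bar y,xy)$, $(\bar x,y,xy)$ and $(\bar x,\bar y,z)$ each have two letters that occur in just one coordinate, and at most one letter is constant. This also applies to the odd triples inside an even gadget, since $(\bar x,\bar y,w)$ is uniform on a product of cosets. The claim is immediate for the remaining triples. So (B1) bounds the probability of event 3 by $O(\eta')$.

*Events 2 and 4 for triples with disjoint supports.* Consider a gadget, or a positive triple outside the gadgets with at most one constant. If its constant is also made uniform, each of its positive triples takes any given value with probability $O(n^{-3})$, and each standard triple with probability $O(n^{-2})$. There are $O(\eta'n^2)$ such objects, and each vertex is the constant of $O(\eta'n)$ of them. Also, each pair of constants occurs in at most one triple.

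Hence a given triple has expected multiplicity $O(1/n)$ in $\mathcal P$ and $O(\eta')$ in $\mathcal N$. A triple clashes with at most $\eta n$ triples, so these events contribute $O(\eta')$ per variable.

*Event 2 for triples with intersecting supports.* The four standard cells of an odd gadget are distinct. The ten standard cells of an even gadget are $(\bar x,y)$, $(x,\bar y)$ and those in
$$\{x,wy^{-1}\}\times\{y,x^{-1}w\},\qquad \{\bar x,w\bar y^{-1}\}\times\{\bar y,\bar x^{-1}w\}.$$
The four rows shown are distinct, as are the four columns, unless $z=xy$. That event has probability $O(1/n)$.

Standard cells from different gadgets have different supports, unless both supports consist of the one shared variable. In that case a coincidence forces both triples to contain both constants. This determines the standard triple, and so has probability $O(1/n)$.

*Event 4 for triples with intersecting supports.* It suffices to show that any two members of $\mathcal P$ differ in their cell supports or in their symbol supports. In an odd gadget, the pairs (cell support; symbol support) are
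$$(xz;xy),\quad(yz;xy),\quad(xyz;z),$$
and they remain distinct when a constant letter is deleted. In an even gadget, after deleting $y$, they are
$$(xz;z),\ (z;w),\ (xz;w),\ (xw;x),\ (w;x),\ (xw;w),\ (zw;xz),\ (xzw;xz),\ (xzw;w),$$
which are distinct.

In all other cases, the supports of the whole triples differ. A positive triple in a gadget involves at least two variables, and at least three if the gadget has no constant. Two gadgets share at most one variable. The positive triples outside gadgets have pairwise distinct supports. Each of these is a singleton, a set $\{x_t,y_t,z_t\}$, or a pair of variables from a gadget with no constant. None is the support of a positive triple in a gadget. ∎

## 5. Reduction to an exceptional set

Let $G$ be full. Choose parameters
$$\mu\ll\zeta_1\ll\alpha_1\ll\zeta_2\ll\alpha_2\ll\kappa\ll\varepsilon\ll\tau\ll\eta\ll\rho\ll1,$$
and put $\sigma=\mu^4$. These are unrelated to the auxiliary parameters inside the proofs above.

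If $\operatorname{sp}$ has average at least $\sigma$ in every row, then Proposition 3(ii) applies with $\gamma=\sigma^2$, and $G$ has a factor. So assume that some row has average less than $\sigma$.

The closed neighbourhoods of the vertices of that row partition $V(G)$ into sets of size $n$. Fewer than $\sigma n^3$ ordered nonadjacent pairs lie inside these sets. By regularity, equally many ordered adjacent pairs lie between them. Every induced path on three vertices contains a pair of one of these two kinds. Hence $\sum_v\operatorname{sp}(v)\le3\sigma n^2$. Take the cores $C_1,\dots,C_m$ from Lemma 2. At most $\mu^2n^2$ vertices lie outside them.

### 5.1 Columns and the set $Z$

A row is *crowded* if it has more than $\mu n$ non-core vertices. There are at most $\mu n$ crowded rows. Let $E$ consist of all non-core vertices and all vertices of crowded rows, so $|E|\le2\mu n^2$. Put $k=n-m$. Then $-2\varepsilon n\le k\le\mu^2n$.

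A vertex is *hard* if it has at least $n/3$ neighbours in $E$. Hard vertices are unattached. A row contains at most $6\mu n$ of them, because it sends at most $|E|$ edges to $E$. Each row also has at least $k$ unattached vertices.

Choose a set $Z$ of unattached vertices that contains all hard vertices and has between $k$ and $6\mu n$ vertices in each row. Note that $Z\subseteq E$.

In each row, assign distinct indices $j\in[m]$ to the vertices outside $Z$, giving each attached vertex its own index. The vertices with index $j$ form the *column* $K_j\supseteq C_j$. Put $h_j=n-|K_j|\le\varepsilon n$. Then
$$\sum_jh_j=|Z|-kn.\tag{8}$$

### 5.2 Safe classes

A *class* is an independent set meeting each row and each column at most once. A column is *settled* for a class if the class meets it, or if we have declared that the class *skips* it. Put $a(I,j)=\sum_{u\in I}a(u,j)$.

A class $I$ is *safe* if $a(I,j)\le\eta$ for every unsettled $j$. It is *nearly safe* if for every unsettled $j$ there is a set $J_j\subseteq I$ with
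$$|J_j|\le2,\qquad a(J_j,j)\le3/4,\qquad a(I\setminus J_j,j)\le\eta.$$
A class obtained by adding one vertex to a safe class is nearly safe.

Choose a *pool* $\Omega\subseteq V(G)\setminus E$ by including vertices independently with probability $\rho$. We may assume that every row and every neighbourhood contains at most $2\rho n$ pool vertices. We may also assume that $|(\Omega\cap C_j)\setminus N(J)|\ge\rho n/5$ whenever $|J|\le2$ and $a(J,j)\le3/4$.

We will build classes by adding vertices of $E$ and applying the next lemma. No class will receive more than $\mu^{1/2}n$ vertices of $E$. The classes will be disjoint, apart from $L^{O(1)}$ repeated uses of vertices of $E$ in total. Vertices and classes that are later discarded still count in this bookkeeping.

Put $\operatorname{ext}(u)=\sum_{j:\,u\notin C_j}a(u,j)$. This is at most $1$ for every vertex, and at most $\varepsilon$ for core vertices.

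**Lemma 6.** A nearly safe class can be made safe by adding unused pool vertices, called *witnesses*, in unsettled columns. At all times, a class $I$ has at most $2\operatorname{ext}(I\cap E)/\eta$ witnesses, and each core contains at most $2\varepsilon n/\eta$ witnesses. In particular $|I|\le\varepsilon n$.

*Proof.* We add a witness from $C_j$ only when $j$ is unsettled and $a(I,j)>\eta$. So if $I$ has $w$ witnesses, then $\eta w\le\operatorname{ext}(I\cap E)+\varepsilon w$. If $C_j$ contains $w_j$ witnesses, then $\eta w_j\le\varepsilon n+L^{O(1)}$ by (1). This gives the stated bounds.

Keep the sets $J_j$ fixed, and put $\lambda_j=\max\{\eta,a(I\setminus J_j,j)\}$. Among the unsettled columns with $a(I,j)>\eta$, always treat one with the largest $\lambda_j$. This removes a largest term from
$$\sum_{j\text{ unsettled}}\exp\big(\lambda_j/(2\varepsilon)\big).$$
The new witness increases the remaining exponents by at most $1/2$ in total. Since $e^{1/2}-1<1$, the sum does not increase. Therefore $\lambda_j\le\eta+2\varepsilon\log m\le2\eta$ throughout.

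Of the at least $\rho n/5$ vertices in $(\Omega\cap C_j)\setminus N(J_j)$, at most $2\eta n$ have a neighbour in $I$. At most $\varepsilon n$ lie in a row met by $I$, and at most $2\varepsilon n/\eta$ are already used. So a suitable witness always exists. ∎

A *start* consists of $n$ disjoint safe classes $I_1,\dots,I_n$, built in this way, together with skip declarations, such that:

- the classes cover $Z$ and at most one other vertex of $E$, and the class of that vertex does not skip its column;
- $|I_c\cap Z|\le7\mu n$, and $I_c$ skips exactly $|I_c\cap Z|-k$ columns;
- column $j$ is skipped by exactly $h_j$ classes.

**Lemma 7.** If there is a start, then $G$ has a factor.

*Proof.* We first cover the rest of $E$. Say that an uncovered vertex $v\in K_j$ *fits* a class $I$ if $j$ is unsettled for $I$ and $I\cup\{v\}$ is a class. Since $v$ is not hard, at most $n/3+2\rho n$ classes contain a neighbour of $v$. Its column is settled for $O(\varepsilon n/\eta)$ classes. Conversely, a class that misses a row is fitted by all but $O(\varepsilon n)$ of the uncovered vertices in that row.

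Treat the crowded rows in turn. Each has at least $(1-7\mu)n$ uncovered vertices, and equally many classes miss it. The bipartite graph of fitting pairs has minimum degree greater than half the size of a side, so it has a perfect matching. Extend the classes along this matching and restore safety.

Then add the remaining vertices of $E$ one at a time, restoring safety after each. At most $3\rho n$ classes meet the row of such a vertex, and at most $3\mu^{1/2}n$ classes have reached their limit on vertices of $E$. So there is always a choice.

Finally, delete every witness lying in a column that its class skips. The classes remain safe, and none meets a column that it skips. All uncovered vertices now lie in cores.

Define a tripartite graph $T$ on the uncrowded rows, the columns and the classes:

- Join a row to a column if they share an uncovered vertex.
- Join a row to a class if the class misses the row.
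- Join a column to a class if the column is unsettled for the class.

Each row and each column has equally many neighbours in the two other parts, namely its number of uncovered vertices. The class $I_c$ is adjacent to $n-|I_c|$ rows and to
$$m-(|I_c\cap Z|-k)-|I_c\setminus Z|=n-|I_c|$$
columns. Every vertex of $T$ has at most $3\rho n$ non-neighbours in each other part.

Forbid a triangle if the vertex in its cell has a neighbour in its class. A cell lies in at most $\varepsilon n$ forbidden triangles. A row–class edge lies in at most $|I_c|\le\varepsilon n$. By safety, a column–class edge lies in at most $\eta n$.

Let two cells conflict if they hold adjacent uncovered vertices in different columns. Proposition 5 applies with $3\rho$ in place of $\eta$. Its decomposition extends the classes to a factor. ∎

Suppose that we find $n$ disjoint safe classes consisting of $Z$ and witnesses, which are *equitable*: the numbers $|I_c\cap Z|$ differ by at most one. List the classes in decreasing order of these numbers, and repeat the list cyclically. For each $j$ in turn, let the next $h_j$ classes skip column $j$. By (8), this gives a start.

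## 6. Finding a start

Define a graph $H$ on $Z$. Join distinct vertices $u,v$ if they are adjacent in $G$, or lie in the same row, or satisfy $a(u,j),a(v,j)\ge\tau$ for some $j$.

By (1), there are at most $\operatorname{ext}(u)\varepsilon n/\tau^2\le\operatorname{ext}(u)n/2$ edges of the third kind at $u$. Since $u$ has $\operatorname{ext}(u)n$ neighbours in cores,
$$\deg_H(u)\le(1+6\mu-\operatorname{ext}(u)/2)n.\tag{9}$$

*Every vertex is $\delta$-sparse in $H$, where $\delta=\varepsilon^3$.* This is clear if $\deg_H(v)\le(1-\delta)n$. Otherwise $\operatorname{ext}(v)<\tau$, so $v$ has no edges of the third kind, and $N_H(v)$ differs from $N_G(v)$ in $O(\delta n)$ vertices. For $u$ in both sets,
$$\frac{|N_H(v)\setminus N_H[u]|}{n}\ge\max\Big\{d(u,v)-\frac{\operatorname{ext}(u)}2,\ \frac{\operatorname{ext}(u)}2\Big\}-O(\delta)\ge\frac{d(u,v)}2-O(\delta).$$
Summing over $u$ and using $\operatorname{sp}(v)\ge\varepsilon^2/9$ proves the claim. In particular, every clique of $H$ has at most $(1-\delta/3)n$ vertices.

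An independent set $I$ of $H$ contains at most one vertex with $a(u,j)\ge\tau$, for each $j$. So $I$ is a nearly safe class if $f_j(I)\le\eta$ for all $j$. This is automatic when $|I|\le3$.

Let $t$ be the remainder of $|Z|$ modulo $n$. Choose $(\zeta,\alpha)$ to be $(\zeta_1,\alpha_1)$ or $(\zeta_2,\alpha_2)$ so that $t\le\zeta n$ or $t\ge4\alpha n$. There are three cases.

### 6.1 The case $|Z|>n/\kappa$

Put $k'=\lceil|Z|/n\rceil\le7\mu n$. Partition $Z$ at random into $k'$ parts, all but the last of size $n$. Since $n/k'\ge1/(7\mu)$, w.h.p. every part contains at most $2n/k'$ neighbours of each vertex and has weight at most $2n/k'$ under each $f_j$.

Delete the edges inside parts, and pad the last part with isolated vertices. Apply Proposition 3(i) with $\gamma=\delta$ and $\mathcal L=\{f_j\}$. We obtain an equitable partition of $Z$ into $n$ independent sets of $H$, each satisfying $f_j(I)\le L^3(\varepsilon+\tau)+\delta\le\eta$. Lemma 6 makes them safe, so there is a start.

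### 6.2 The case $(2+\zeta)n<|Z|\le n/\kappa$

If $t\ge4\alpha n$, add to $Z$ and $H$ a disjoint clique of $n-t$ dummy vertices, with $\operatorname{ext}=0$, and reset $t=0$. In either case we now have $|Z|=qn+t$, where $3\le q\le2/\kappa$ and $t\le\zeta n$.

In this subsection, the *size* of a class counts only its vertices in $Z$, and these vertices will be independent in $H$. We restore safety after every addition. It suffices to partition $Z$ into $t$ safe classes of size $q+1$ and $n-t$ of size $q$. Each class has at most one dummy, so deleting the dummies leaves an equitable partition.

**Extending classes.** For $u\in Z$, let $B(u)=N_H[u]$. For a pool vertex $u$, let $B(u)$ be the set of vertices of $Z$ adjacent to $u$ or in its row; then $|B(u)|\le2\varepsilon n$. A class *blocks* the union of the sets $B(u)$ over its members. Any unblocked vertex of $Z$ can be added to it.

For $v\in Z$, put
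$$Q(v)=\{u\in B(v):|B(u)\cap B(v)|\ge(1-3\alpha)n\}.$$
We have $|Q(v)|\le(1-3\alpha)n$, by sparsity or by the size of the dummy clique.

Call $U\subseteq Z$ *typical* if, with $\nu=|U|/q$,
$$|F\cap U|=(|F|/n\pm\zeta^{1/2})\nu$$
for every set $F$ of the form $B(u)$, $B(u)\cap B(v)$ or $Q(v)$. A typical set contains no clique of size at least $(1-2\alpha)\nu$. Indeed, by typicality such a clique would lie in $Q(v)$ for each of its members $v$, and $Q(v)\cap U$ is too small.

Put $\zeta'=\zeta^{1/3}$. For a typical set $U$ and a safe class of size $i$, the following hold.

- **(X1)** If $i\le q$, the class blocks at most $(i+\zeta')\nu$ vertices of $U$.
- **(X2)** If $i\le q-1$, $A\subseteq U$ and $|A|\ge(i+1-\alpha)\nu$, then two vertices of $A$ can be added in succession.

By (9) and the witness bound in Lemma 6, a class $I$ in fact blocks at most
$$\big(i+\zeta'-\operatorname{ext}(I\cap Z)/4\big)\nu\tag{10}$$
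vertices of $U$. This proves (X1).

For (X2), the unblocked part of $A$ is too large to be a clique. Choose nonadjacent $u,v$ in it, add $u$, and restore safety. If the class now has no witnesses, add $v$. Otherwise $\operatorname{ext}(I\cap Z)\ge\eta/2$, and (10), with $i+1$ in place of $i$, leaves an unblocked vertex of $A$.

**Lemma 8.** If $U$ is typical and $\nu=|U|/q\ge\zeta^{-2}$, we can build a random safe class of size $q$ from $U$ that contains each vertex of $U$ with probability $1/\nu$.

*Proof.* By convex separation, it suffices to find, for every weight function $\omega:U\to\mathbb R$, a random such class of expected weight at least $\omega(U)/\nu$. List $U$ by decreasing weight, and give the $b$th vertex the position $b/\nu$. By summation by parts, it suffices that for each position $y$, the expected number of chosen vertices at positions at most $y$ is at least $y$.

The greedy strategy always adds the first unblocked vertex. Its first choice is the first vertex. By (X1), its $i$th choice has position at most $i-1+2\zeta'$. For $1\le i<q$, let strategy $i$ be greedy, except that it uses (X2) to make choices $i$ and $i+1$ at positions at most $i-\alpha/2$. Use each of these strategies with probability $2\zeta'$, and otherwise use the greedy one.

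Let $i-1<y\le i$. The first $i-1$ choices always have positions at most $y$. We check that the $i$th does so with probability at least $y-(i-1)$.

- If $y\ge i-\alpha/2$, it always does.
- If $i\ge2$ and $y<i-1+2\zeta'$, it does under strategy $i-1$.
- Otherwise it does under every strategy except possibly strategy $i$, and $1-2\zeta'\ge1-\alpha/2$. ∎

**An absorber.** Put $M=q\lceil\zeta^{-2}\rceil$. Choose a typical set $W$ of size $2q^2M$; a random set works. Put $s=|W|-(q-1)M$.

Outside $W$, first build $t$ classes of size $q+1$, using (X1) and (X2). Then build the structures below, which use $L^{O(1)}$ vertices. The set of fresh vertices outside $W$ stays typical throughout, with error $O(q\zeta)$ in place of $\zeta^{1/2}$.

An *exchanger* for two vertices $u,v$ is built as follows. Begin two safe classes, one from $u$ and one from $v$. Since $q\ge3$, (X1) gives a fresh vertex $z$ blocked by neither. Add $z$ to both, and extend each to size $q+1$ with fresh vertices, using (X1) and (X2).

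Deleting a vertex of $Z$ from a class preserves safety. So we may delete $z$ from one of the two classes, and the initial vertex from the other. Thus the exchanger covers its own vertices and exactly one of $u,v$, whichever we wish, by two classes of size $q$.

For each $b\in[s]$, set aside a set $P_b$ of $q-1$ fresh vertices. For each $b\in[s]$ and $w\in W$, build a safe class $J_{b,w}$ of size $q$ on fresh vertices. Pair its $q$ vertices with those of $P_b\cup\{w\}$, and build an exchanger for each pair. This structure can be used in two ways:

- The exchangers cover the vertices of $J_{b,w}$, and that class is discarded.
- The exchangers cover $P_b\cup\{w\}$, and $J_{b,w}$ is kept.

Let $A$ consist of the sets $P_b$ and all fresh vertices of $Z$ used in these structures. For every $s$-subset $W'\subseteq W$, a bijection from $[s]$ to $W'$ gives a partition of $A\cup W'$ into safe classes of size $q$.

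**Covering the rest.** Let $U$ be the set of vertices outside $A$, $W$ and the $t$ large classes. Its size is divisible by $q$, since $|A|+s$ and $M$ are. Repeatedly remove a class given by Lemma 8, until $|U|=M$ or typicality fails.

For each relevant set $F$, the ratio $|F\cap U|/|U|$ is a martingale. Its increments are at most $q/(|U|-q)$ in absolute value, and the squares of these bounds sum to $O(\zeta^2)$. By Azuma's inequality, w.h.p. $U$ stays typical until $|U|=M$.

Extend each of the last $M$ vertices to a class of size $q$ using vertices of $W$. By (X1), there are always at least $qM$ unblocked vertices in $W$, so these extensions can be disjoint. Exactly $s$ vertices of $W$ remain, and $A$ absorbs them. This gives the required partition, and hence a start.

### 6.3 The case $|Z|\le(2+\zeta)n$

We use independent sets of $H$ of size at most three, and make them safe by Lemma 6.

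If $|Z|\le n$, use singletons and empty sets. If $n<|Z|\le2n$, put $Z'=Z$ and $n'=n$. If $|Z|=2n+t$ with $t\ge1$, first remove $t$ disjoint independent triples. This is possible greedily, since the remaining non-neighbours of a vertex are too numerous to form a clique. Let $Z'$ be the remainder and put $n'=n-t$, so that $|Z'|=2n'$.

It suffices to find a matching of size $|Z'|-n'$ in the complement of $H[Z']$. Suppose there is none. By the Tutte–Berge formula, deleting some set $S$ from this complement leaves $o$ odd components, where
$$o\ge|S|+2n'-|Z'|+2.\tag{11}$$

Different components are completely joined in $H$. The clique bound gives $o\le(1-\delta/3)n$, so $|Z'|-|S|\ge(1+\delta/4)n$. By (9), every component then has at least $\delta n/5$ vertices, and so $o\le10/\delta$. Using (11) and (9) again, every component has at least $(1-3\zeta)n$ vertices. Hence there are at most two components, and (11) gives $S=\emptyset$ and $|Z'|=2n'$.

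Thus $Z'=A\cup B$, where $A$ and $B$ have odd size and are completely joined in $H$. Each vertex has at most $4\zeta n$ neighbours on its own side. So each side contains an independent triple. Moreover, after deleting any one or three vertices from a side, the rest of that side splits into independent pairs.

Suppose that $|Z|>2n$, and let $\{x,y,z\}$ be one of the removed triples. The vertex $x$ has a non-neighbour $x'\in Z'$, say in $A$. Use the pairs $\{x,x'\}$ and $\{y,z\}$, take a new triple inside $B$, and pair off the rest of each side. This gives an equitable partition.

It remains to treat $|Z|=2n$. By (9), $\operatorname{ext}(u)=O(\zeta)$ for all $u\in Z$, so there are no edges of the third kind. Two vertices of one side cannot share a row, since they would have a common $G$-neighbour on the other side. Hence $A$ and $B$ each meet every row once. Therefore $n$ is odd, $k\le2$, and $G[Z]$ is a component of $G$ isomorphic to $K_{n,n}$ minus a perfect matching. We distinguish four possibilities.

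1. **$k<2$.** Assign skips cyclically, so that each class skips $2-k$ columns. Some column is skipped by a class $c$ and not by another class $c'$. Transfer this skip from $c$ to $c'$. Give $c$ one vertex of $A$, give $c'$ three vertices of $B$, and give every other class a pair from one side. This yields a start.

2. **$k=2$, and some vertex outside $Z$ is unattached.** Add that vertex to $Z$ and begin again from the choice of columns in Section 5.1. Now $|Z|=2n+1$, which was settled above.

3. **$k=2$, all vertices outside $Z$ are attached, and some column $K_j$ contains nonadjacent vertices $u,v$.** By (8), every column has $n$ vertices. Add $u,v$ to $E$, remove them from the pool, and move $v$ from $K_j$ to $Z$, so that $h_j=1$. The estimates of Section 5 have room for this change of two vertices.

   Take the class $\{u,v,x\}$, where $x\in A$ lies in a third row. It settles $j$. It is nearly safe, because $a(\{u,v\},j')\le1/2$ for $j'\ne j$ and $x$ has no neighbours in cores. Take a triple in $B$ and let it skip $j$. Pair off the rest of each side. This yields a start.

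4. **$k=2$, and every column is a clique.** Then $G$ is Catlin's graph.

In every case except the last, Lemma 7 gives a factor of $G$.

Finally, suppose that $G$ is Catlin's graph and $n$ is odd. Since $G$ has no factor, the argument ends in possibility 4. Let $uv$ be any edge, and allow one class to contain both its ends. If $uv$ lies in a column, use the construction in possibility 3. If it joins $A$ to $B$, use $\{u,v\}$ as a class and pair off the rest of each side. The completion in Lemma 7 creates no further edge inside a class, so it gives a factor of $G-uv$.

This completes the proof of Theorem 1. ∎
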